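# Tight approximation bounds for single-sink confluent flows over time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximability of the single-sink Confluent Quickest Flow problem with n vertices and κ sources, assuming P ≠ NP. If all supply must be delivered, the best ratio is exactly κ, and no n^{1−ε}-approximation exists. The previous lower bound was Ω(log n). If an ε fraction of the supply may be left behind, a deterministic algorithm finishes in time O(ε⁻¹ log κ)·OPT, and this is optimal up to a constant factor. The previous algorithm delivered an Ω(1/log² κ) fraction in time O(log⁸ n)·OPT. The same method improves the ratio for static confluent demand maximization under the no-bottleneck assumption from O(log⁶ n) to the optimal O(log κ).

## 1. Introduction

A *dynamic network* is a directed or undirected graph with n vertices, a sink t, and κ ≥ 2 sources s₁,…,s_κ that can reach t. Edge e has capacity c(e) and length ℓ(e), and source sᵢ has supply dᵢ. These are positive integers written in binary. At each time 0, 1, 2, …, at most c(e) units may enter e, and they arrive ℓ(e) steps later.

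A flow is *confluent* if all flow leaving a vertex uses the same edge, so that the flow follows a tree directed towards t. We study three problems.

- **Confluent Quickest Flow (CQF):** deliver all supply confluently in the minimum time, denoted OPT.
- **Confluent Maximum Flow Over Time:** with unlimited supplies, deliver as much as possible confluently by a given time T.
- **Demand maximization** (static): choose a set of sources of maximum total supply that can be routed on a tree within the capacities. The *no-bottleneck assumption* (NBA) says that no supply exceeds any capacity.

### Previous results

The best previous bounds that I know of are the following.

- Golin, Khodabande and Qin [6] proved that directed CQF is NP-hard to approximate within Ω(log n), and undirected CQF within 3/2 − ε. Their randomized algorithm delivers an Ω(1/log² κ) fraction of the supply in time O(log⁸ n)·OPT. For Maximum Flow Over Time they deliver an Ω(1/log² κ) fraction of the optimum in time O(log⁸ n)·T.
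- For demand maximization under the NBA, Shepherd, Vetta and Wilfong [11] obtained the ratio O(log⁶ n), and [6] obtained O(log¹⁰ κ). Shepherd and Vetta [10] proved hardness within log^{1−ε} n.
- For static congestion minimization with uniform capacities, Chen et al. [2] proved logarithmic upper and lower bounds. With general capacities, [10] proves n^{1/2−ε} hardness for *strong* congestion, where a source may not use capacities smaller than its supply. CQF and ordinary ("weak") congestion have no such restriction.

### New results

All algorithms below are deterministic and run in polynomial time. Results hold for both directed and undirected networks unless stated otherwise.

**Theorem 1 (all supply).**

(a) CQF has a κ-approximation.

(b) For every fixed κ ≥ 2 and ε > 0, approximating CQF within κ − ε is NP-hard. For unrestricted κ, approximating it within n^{1−ε} is NP-hard.

**Theorem 2 (almost all supply).**

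(a) Given ε ∈ (0, 1/2], one can find a set of sources holding at least a 1 − ε fraction of the supply, and a confluent flow delivering all their supply in time O(ε⁻¹ log κ)·OPT.

(b) There is an absolute constant c₀ > 0 with the following property. For every fixed ε ∈ (0, 1/20], unless P = NP, no polynomial-time algorithm for directed networks confluently delivers a 1 − ε fraction in time c₀ε⁻¹(log n)·OPT. This holds even if sources may be served partially.

**Theorem 3 (related problems).**

(a) The full optimal value of Confluent Maximum Flow Over Time for horizon T can be delivered in time O(log κ)·T.

(b) Demand maximization under the NBA, with edge or vertex capacities, has an O(log κ)-approximation.

(c) In directed networks, neither factor can be replaced by o(log n) unless P = NP.

The n^{1−ε} bound uses numbers of exponential magnitude. Polynomial hardness persists with small numbers.

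**Theorem 4 (equal supplies).** CQF with equal supplies has an O(√(κ log κ))-approximation. It is NP-hard to approximate within √κ/3, or within n^{1/2−ε}, even when all numbers are at most n. The same hardness holds for static weak congestion minimization with unit supplies.

The main work is the static routing theorem in Section 4.

## 2. Preliminaries

In the algorithms we replace an undirected edge by two opposite edges. A tree uses at most one of them.

A *routing* (F, x) is a tree F directed towards t, together with amounts xᵢ ≥ 0 at the sources in F. The *load* of an edge is the total amount whose path uses it. The *congestion* is the maximum of load(e)/c(e). The *depth* is the greatest length of the path of a source with xᵢ > 0.

**Lemma 5.** For integral x, the least time τ needed to deliver x along F satisfies

max(congestion, depth) ≤ τ ≤ congestion + depth.

*Proof.* Clearly τ ≥ depth. Units enter e only at times 0,…,τ − 1, so load(e) ≤ τc(e).

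For the upper bound, let R be the congestion rounded up. List the units in depth-first order of F, so that the units using any given edge are consecutive. Colour them cyclically with 0,…,R − 1. Each edge e is then used by at most c(e) units of each colour.

Send each unit of colour r, without intermediate waiting, so that it reaches t at time depth + r. Units entering an edge simultaneously have the same colour, so this schedule is feasible. ∎

As in [6, 7, 10], our reductions use the following problem.

**Two Paths.** The input is a graph H with p vertices, four distinct vertices a, b, a′, b′, and a partition of the edges into *thick* and *thin*. Are there vertex-disjoint paths from a to b and from a′ to b′, the first using only thick edges?

This is NP-hard in undirected graphs [7] (see also [10, Section 2]). It is NP-hard in directed graphs even when all edges are thick [5].

## 3. Proof of Theorem 1

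**(a)** For each i, find an sᵢ–t path Pᵢ minimizing

τᵢ = ℓ(Pᵢ) + ⌈dᵢ/cᵢ⌉ − 1,

where cᵢ is the least capacity on Pᵢ. One shortest-path computation per capacity threshold suffices. Since τᵢ is the time needed by source i alone, τᵢ ≤ OPT.

Number the sources so that c₁ ≥ … ≥ c_κ. Starting with the tree {t}, add each Pᵢ in turn, up to its first vertex in the current tree. The tree path of sᵢ uses only edges of P₁,…,Pᵢ. Its capacities are therefore at least cᵢ, and its length is at most

θᵢ := τ₁ + … + τ_{i−1} + ℓ(Pᵢ).

Send dᵢ in ⌈dᵢ/cᵢ⌉ batches of size at most cᵢ, without intermediate waiting, so that they reach t at times θᵢ, θᵢ + 1, …. The last batch arrives at time τ₁ + … + τᵢ, which is less than θ_{i+1}.

All batches thus have distinct arrival times, so no two enter an edge simultaneously. The total time is Στᵢ ≤ κ·OPT.

**(b)** Let M be a positive integer and λ = κM. Take copies H₁,…,H_{κ−1} of a Two Paths instance, and new vertices b₀ and t.

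- In Hᵢ, thick edges have capacity λ^{i+1} and thin edges have capacity λ^i.
- For 1 ≤ i < κ, add an edge from b′ᵢ to t of capacity λ^i.
- For 1 ≤ i ≤ κ, add an edge eᵢ of capacity λ^i and length M. It goes from b_{i−1} to a′ᵢ if i < κ, and from b_{κ−1} to t if i = κ.
- All other lengths are 1.

The sources are s₁ = b₀ and sᵢ = a_{i−1} for i ≥ 2, with dᵢ = λ^i.

In a yes-instance, sᵢ uses the thick path of H_{i−1} if i > 1, and then eᵢ. If i < κ, it continues along the second path of Hᵢ and the edge to t. These paths meet only at t and have congestion 1. Hence OPT ≤ M + 2p.

In a no-instance, suppose that a tree finishes in time less than λ. Let Rᵢ be its path from sᵢ. By Lemma 5, Rᵢ uses no edge of capacity at most λ^{i−1}. So R₁ begins with e₁, and for i ≥ 2, Rᵢ begins with a thick a–b path in H_{i−1} followed by eᵢ.

For i < κ, the path Rᵢ enters Hᵢ at a′ᵢ and leaves it at bᵢ or b′ᵢ. In both cases it meets the thick initial part of R_{i+1}: in the first case at bᵢ, and in the second because H is a no-instance. From there it follows R_{i+1}. By downward induction, Rᵢ contains eᵢ,…,e_κ. Thus R₁ has length at least κM = λ, a contradiction. So OPT ≥ κM.

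The gap is κM/(M + 2p). For fixed κ it exceeds κ − ε once M > 2pκ/ε.

For the second claim take M = 2p and κ = p^r, with r a large constant. The gap is κ/2 and n ≤ p^{r+1}, so the gap exceeds n^{1−ε}. All numbers have polynomially many bits. ∎

## 4. A static routing theorem

**Theorem 6.** Suppose we are given rational capacities u(e), lengths ℓ(e), bounds dᵢ (possibly infinite), targets W, L > 0, and ε ∈ (0, 1/2]. There is an algorithm, polynomial in the input size and 1/ε, that either fails or returns a routing with

xᵢ ≤ dᵢ, Σxᵢ ≥ (1 − ε)W, load(e) ≤ αu(e) for all e, depth ≤ αL,

where α = O(ε⁻¹ log(κ/ε)).

The algorithm does not fail if some routing has amounts at most dᵢ, total amount at least W, loads at most u(e), and depth at most L.

The proof has four steps.

1. Solve a layered relaxation like that of [11].
2. Reorganize its flow into O(log(κ/ε)) classes, each leaving every vertex at most once. This combines doubling of integral flows, as in [12], with trading cycles [9].
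3. Remove crossings between classes by a stable flow [4], computed by a preflow method as in [3]. Resolving conflicts between layers by proposals is an idea from [11].
4. Make the flow confluent, losing only a constant factor in congestion.

### Step 1. The relaxation

Put δ = 1/⌈3/ε⌉ and N = κ/δ − κ. Scale amounts and capacities so that δW/κ = 1, and call one unit of amount a *token*. Then N = W − κ = (1 − δ)W. It suffices to route (1 − 2δ)N tokens. Let k = ⌈log₂ N⌉.

A *plan* is a walk ending at its first visit to t, whose edges are assigned nondecreasing *levels* in {0,…,k}. Edge e may have level i only if 2^i ≤ 2u(e). A plan *uses* (v, i) each time it leaves v by an edge of level i.

We seek N tokens, at most ⌊dᵢ⌋ of them at sᵢ, and a plan for each. Every pair (v, i) may be used at most 2^i times, and the total length must be at most NL.

This is a minimum-cost flow problem with integer capacities. For each v ≠ t and each i, create an arc (v,i)⁻ → (v,i)⁺ of capacity 2^i. Add the following uncapacitated arcs:

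- (v,i)⁻ → (v,i+1)⁻, of cost 0;
- (v,i)⁺ → (v′,i)⁻, of cost ℓ(vv′), whenever the edge vv′ may have level i.

Identify all (t,i)⁻ with t, and let tokens enter at level 0. The algorithm fails if there is no flow of value N and cost at most NL. This is its only way to fail.

Suppose the routing in the last sentence of Theorem 6 exists. Rounding its amounts down leaves at least N tokens; keep exactly N. Give level ⌈log₂ m⌉ to each tree edge carrying m ≥ 1 tokens. The resulting plans satisfy all the requirements, so the algorithm does not fail.

### Step 2. Bundling the tokens

We move the tokens to t in phases j = 0,…,k. The following invariant holds at the start of phase j.

- The tokens not yet at t form *bundles* of exactly 2^j tokens. Each bundle sits at a vertex and has a plan from that vertex with all levels at least j.
- The plans use each (v, i) at most 2^{i−j} times.
- The total distance already travelled by tokens, plus 2^j times the total length of the plans, is at most NL.

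A *move* is the traversal of one edge by one bundle. The traversed edge is removed from the bundle's plan. A bundle that reaches t is finished.

First, every bundle traverses the level-j edges of its plan. These moves have *class* 2j. By the invariant, at most one of them leaves any vertex.

Next, declare all unfinished bundles *active*. While an active bundle exists, apply the first applicable rule.

1. If two active bundles are at the same vertex, pair them. They become inactive and keep their plans.
2. If an active bundle is at a vertex that is not a non-initial vertex of any active plan, move it along the first edge of its plan. This move has class 2j + 1.
3. Otherwise, for each active bundle β choose an active bundle σ(β) whose plan contains the position of β as a non-initial vertex. The map σ has a cycle, possibly a loop. Simultaneously give each β on this cycle a proper suffix of the plan of σ(β) that starts at the position of β.

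Each rule decreases the total number of edges in active plans, so the process takes polynomially many steps. Plans are only shortened and permuted among bundles of equal size. Hence the two bounds in the invariant persist.

After rule 2 moves a bundle away from v, no active plan contains v, and this remains true for the rest of the phase. Thus at most one move of class 2j + 1 leaves v.

Finally, merge each pair into one bundle. Sending half a unit along each of its two plans gives a fractional flow in the levels i ≥ j + 1. This flow respects the integer capacities 2^{i−j−1}. An integral minimum-cost flow therefore gives one plan per merged bundle and restores the invariant.

In phase k all remaining bundles finish with moves of class 2k. There are thus K = 2k + 1 classes.

Discard the tokens that travelled further than L/δ. There are at most δN of them. Let w(z) be the number of retained tokens in move z, and discard the moves with w(z) = 0.

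Write q(z) for the class of z. Tokens in a bundle are never separated. So if z does not end at t, its tokens have a common next move, next(z). A *lane* is the sequence of moves of one bundle in one class. The construction has the following properties.

- **(P1)** At most one move has a given tail and class.
- **(P2)** If z traverses e, then w(z) ≤ 2^{q(z)/2} ≤ 3u(e). Indeed, the bundle has size 2^{⌊q(z)/2⌋} ≤ 2u(e).
- **(P3)** We have q(next(z)) ≥ q(z), with equality only when both moves lie in one lane. Along a lane w is constant. Every lane has length at most L/δ, since a retained token traverses it.
- **(P4)** We have w(z) = w₀(z) + Σ_{y: next(y)=z} w(y), where w₀(z) counts the retained tokens whose first move is z.

### Step 3. Removing crossings

Let C = K/δ. Build an auxiliary network whose nodes are the moves, the sink t, and a source ρ. It has three kinds of arcs.

- An *entry arc* ρ → z has capacity w₀(z).
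- The *forward arc* of z has capacity Cw(z). It goes to next(z), or to t if z ends at t.
- An uncapacitated *transfer arc* z → z′ exists whenever z and z′ have the same tail and q(z) < q(z′).

Entry and forward arcs are called *ordinary*. The network is acyclic, because arcs between moves lead to moves made later.

**Lemma 7.** One can compute an integral ρ–t flow f with the following properties.

(i) If z → z′ is a transfer arc and the forward arc of z carries flow, then no ordinary arc entering z′ carries flow.

(ii) The value of f is at least (1 − 2δ)N.

*Proof.* Saturate the entry arcs and declare all arcs *open*. While some move z has more inflow than outflow, perform the first applicable operation.

1. Add one unit to an open transfer arc leaving z.
2. Add one unit to the forward arc of z, if it is open and unsaturated.
3. Mark z, and close all ordinary arcs entering z. If one of them carries flow, remove one unit from it. Otherwise, also close all transfer arcs entering z, and remove one unit from one that carries flow.

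Every move always has at least as much inflow as outflow. By acyclicity, no arc ever carries more than N. Flow on an arc increases only while it is open and decreases only after it is closed. So there are at most 2N operations per arc, and the process ends with a flow f.

For (i), the arc z → z′ was closed before the forward arc of z received flow. At that time all ordinary arcs entering z′ were closed and empty. They remain so.

For (ii), call a lane *full* if the forward arc of one of its moves is saturated by f. When a move is marked, its forward arc is closed or saturated. At the end, therefore, either this arc is saturated or the next move is marked. Arcs entering t are never closed. Hence following next(·) from a marked move leads to a full lane.

If the entry arc of z is unsaturated at the end, then z is marked. Every token whose first move is z then traverses a full lane. The total deficit on entry arcs is consequently at most Σw(Λ), summed over the full lanes Λ.

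By (P3), a ρ–t path meets at most one lane of each class. At least Cw(Λ) units of f pass through a full lane Λ. Decomposing f into paths gives Σ Cw(Λ) ≤ KN. The deficit is thus at most δN. Since at least (1 − δ)N tokens were retained, (ii) follows. ∎

Let g(z) be the flow on the forward arc of z. Regard the moves with g(z) > 0 as the arcs of a multigraph G′ on the original vertices, omitting isolated vertices. Let x(v) be the total flow on the entry arcs of moves with tail v. Then g is an integral flow to t in G′ with supplies x. Moreover, x vanishes outside the sources, x(sᵢ) ≤ dᵢ, and Σx(v) ≥ (1 − 2δ)N.

Define the *label* h(v) to be the least class of an arc of G′ leaving v, and put h(t) = ∞. By Lemma 7(i), ordinary arcs bring flow to a move with tail v only if its class is at most h(v). This has three consequences.

**Vertex loads.** By (P4), the ordinary arcs entering z have total capacity at most Cw(z). By (P1) and (P2), the outflow of v is at most C·Σ_{q≤h(v)} 2^{q/2}. Thus

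outflow(v) ≤ B_{h(v)}, where B_q := 4C·2^{q/2}. (1)

**Lengths.** If z is an arc of G′ from v to v′ ≠ t, then

h(v) ≤ q(z) ≤ q(next(z)) ≤ h(v′). (2)

Any arc z′ of G′ leaving v′ therefore has q(z′) ≥ q(z). If equality holds, then z′ = next(z) by (P1), and the two moves lie in one lane. So G′ is acyclic, and each of its paths consists of at most K pieces of lanes. In particular,

every path of G′ has length at most KL/δ = CL. (3)

**Chains.** Call an arc *flat* if its ends have the same label, and an *exit* otherwise. By (2), the class of a flat arc equals that label. So at most one flat arc leaves any vertex.

If a flat arc z enters v′, then next(z) is the unique move with tail v′ and class h(v′), and z is its predecessor in its lane. So at most one flat arc enters any vertex. The flat arcs therefore partition the vertices other than t into directed paths, which we call *chains*. A chain may be a single vertex.

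### Step 4. Rounding to a tree

We use a standard form of discrepancy rounding [1, 8].

**Lemma 8.** Let X₁,…,X_r be nonnegative random vectors, each given by a finite list of rational values and probabilities. Suppose every value has ℓ₁-norm at most Δ. In polynomial time one can select a value of each Xᵢ so that their sum is at most Σ E[Xᵢ] + 2Δ in every coordinate.

*Proof.* Treat the probabilities as variables, and call a variable *floating* if it lies strictly between 0 and 1. Suppose φ > 0 variables float. They belong to at most φ/2 of the Xᵢ.

Call a coordinate *heavy* if the values with floating probabilities sum to more than 2Δ in that coordinate. Fewer than φ/2 coordinates are heavy. Hence some nonzero direction in the floating variables preserves the total probability of every Xᵢ and the expected sum in every heavy coordinate. Move in this direction until a variable stops floating, and repeat.

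The expected sum in a coordinate is unchanged while it is heavy. Afterwards it can grow by at most 2Δ. ∎

**Lemma 9.** In polynomial time one can choose an arc of G′ leaving each v ≠ t so that, when x is sent along the chosen arcs, the arc chosen at v carries O(B_{h(v)}).

*Proof.* Process the labels in decreasing order. A processed vertex sends everything along its chosen arc, and an unprocessed vertex sends flow as in g. This is consistent because labels never decrease along arcs. Fix the current label q and write B = B_q.

*A random choice for one chain.* Consider a chain of label q. List the exits leaving it as e₁,…,e_m, in the order of their tails. Put Y₀ = 0, Yᵢ = g(e₁) + … + g(eᵢ), and Y = Y_m.

Let Aᵢ be the total amount entering the chain, as supply or from smaller labels, at vertices up to and including the tail of eᵢ. The tail of e_m is the last vertex of the chain. Flow conservation and (1) give

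Yᵢ ≤ Aᵢ ≤ Y_{i−1} + B and A_m = Y.

For y ∈ (Y_{i−1}, Yᵢ], define e(y) = eᵢ and A(y) = Aᵢ. Put A(0) = 0. Then A is nondecreasing and

y ≤ A(y) ≤ min(y + B, Y). (4)

Let m̄ be the number of arcs of G′. Set y₀ = y′₀ = 0. As long as y_{j−1} < Y, define y′_j by

$$\int_{y_{j-1}}^{y'_j}\frac{dy}{A(y)-y_{j-1}}=1, \tag{5}$$

and let y_j be y′_j rounded up to a multiple of 1/m̄. This rounding keeps all numbers of polynomial size.

Since A ≤ Y, the point y′_j exists and is at most Y. As Y is an integer, also y_j ≤ Y. Since A(y) ≤ y + B and ln 3 > 1, we have y′_j ≤ y_{j−1} + 2B. Hence y_j ≤ y_{j−1} + 3B.

Choose independent random points ξ_j ∈ (y_{j−1}, y′_j], using the integrand in (5) as the density. Then

E[A(ξ_j)] = y_{j−1} + (y′_j − y_{j−1}) = y′_j. (6)

If y_{j−1} ∈ [Y_{i−1}, Yᵢ), then A(ξ_j) ≥ Yᵢ, so y_j ≥ Yᵢ by (6). The construction therefore ends with y_J = Y for some J ≤ m. Set ξ₀ = 0 and ξ_{J+1} = Y.

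A vertex that is the tail of one of e(ξ₁),…,e(ξ_{J+1}) chooses the first such exit. Every other vertex chooses its flat arc. Define

μ_j = A(ξ_j) − A(ξ_{j−1}) for 1 ≤ j ≤ J + 1.

The new load on an exit e is the sum of the μ_j with e(ξ_j) = e. Here μ_j = 0 whenever e(ξ_j) has the same tail as an earlier selected exit. By (4) and the bounds on the intervals, 0 ≤ μ_j ≤ 6B. So for every outcome, every arc chosen on this chain carries at most 6B.

*Expected loads.* For j ≤ J, independence and (6) show that the expected contribution of μ_j to eᵢ is

$$\big|(y_{j-1},y'_j]\cap(Y_{i-1},Y_i]\big|+(y_{j-1}-y'_{j-1})\Pr[e(\xi_j)=e_i].$$

Also E[μ_{J+1}] = y_J − y′_J. Thus the expected new load on eᵢ is at most g(eᵢ) plus a nonnegative error, and the errors on this chain sum to at most J/m̄.

Make these choices independently on all chains of label q. The errors then sum to at most 1.

*Controlling the larger labels.* Let 𝓔 be the set of exits already chosen at vertices with labels greater than q. For e′ ∈ 𝓔, write h(e′) for the label of its tail.

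For each exit e leaving label q, the path from its head to t is already determined. Define a vector χ_e indexed by 𝓔 as follows:

χ_e(e′) = (h(e′) − q)⁻² if this path uses e′, and χ_e(e′) = 0 otherwise.

The path uses at most one exit per label, so ‖χ_e‖₁ < 2.

Let Z be the sum of the terms μ_j χ_{e(ξ_j)}, over all j and all chains of label q. Each term has norm at most 12B and depends only on ξ_{j−1} and ξ_j. Each ξ_j occurs in at most two terms. Only the exit e(ξ_j) matters, so each variable has an explicit finite distribution.

The conditional expectation of Z given the odd-indexed variables is a sum of nonnegative vectors, one for each such variable, each of norm at most 24B. Fix these variables by Lemma 8. Now Z is a constant plus a sum of the same kind over the even-indexed variables. Fix those by Lemma 8 as well. In every coordinate, the outcome satisfies Z ≤ E[Z] + 96B.

The flow reaching e′ ∈ 𝓔 through exits of label q is exactly (h(e′) − q)²·Z(e′). Its expectation is at most its previous value plus 1. So processing label q increases the load on e′ by at most 97B_q(h(e′) − q)².

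*Summing over labels.* An exit chosen at label q′ carries at most 6B_{q′} when it is chosen. Its final load is at most

$$B_{q'}\Big(6+97\sum_{r\ge1}r^2\,2^{-r/2}\Big)=O(B_{q'}).$$

A chosen flat arc carries no more than the next chosen exit on its chain. ∎

**Proof of Theorem 6.** Since G′ is acyclic, the arcs chosen in Lemma 9 form a tree directed towards t. By (3), its depth is at most CL.

If the arc z chosen at v traverses e, then (P2) gives B_{h(v)} ≤ B_{q(z)} ≤ 12C·u(e). So the load on e is O(C)·u(e).

The amount routed is at least (1 − 2δ)(1 − δ)W ≥ (1 − ε)W. Finally, C = O(ε⁻¹ log(κ/ε)). ∎

## 5. The remaining algorithms

**Proof of Theorem 2(a).** If ε < 1/κ, use Theorem 1(a). Otherwise log(κ/ε) = O(log κ).

For an integer T, apply Theorem 6 with u = Tc, L = T, W = Σdᵢ and accuracy ε/2. By Lemma 5, it succeeds whenever T ≥ OPT. Binary search, starting from the upper bound of Theorem 1(a), finds a successful T such that T − 1 fails or is zero. Thus T ≤ OPT.

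Keep the sources with xᵢ ≥ dᵢ/2 and route their entire supplies. This at most doubles the loads. The other sources have total supply at most 2Σ(dᵢ − xᵢ) ≤ εW. By Lemma 5, the time is at most 3αT. ∎

**Proof of Theorem 3(a).** Let W* be the optimum, which we may assume is positive. Apply Theorem 6 with dᵢ = ∞, u = Tc, L = T and ε = 1/2. It succeeds for all W ≤ W*, so binary search finds a successful integer W ≥ W*.

Doubling the amounts gives a flow of value at least W* on the tree, within the integer capacities ⌈2α⌉Tc. An integral maximum flow on this tree, from the same sources, has at least that value. By Lemma 5 it can be delivered in time O(log κ)·T. ∎

**Proof of Theorem 3(b).** A vertex capacity can be imposed on every edge leaving that vertex, adding a new sink if t is capacitated. So we consider edge capacities.

Let W* be the optimum. Apply Theorem 6 with u = c, unit lengths, L = n and ε = 1/2, searching for W as above. The amounts x/α are feasible on the resulting tree F and total at least W*/(2α).

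Scan the sources of F by nonincreasing supply, and accept each whose whole supply fits. Suppose source i is rejected because of edge e. By the NBA, e already carries an accepted source. Its load is therefore at least dᵢ and greater than c(e) − dᵢ, so e is more than half full.

Consider the edges that end up more than half full and have no other such edge on their path to t. Their subtrees are disjoint and contain all rejected sources. In each of these subtrees we accept at least half of what x/α routes. Elsewhere in F we accept everything. So we route at least W*/(4α). ∎

**The algorithm of Theorem 4.** Let all supplies equal d. For a trial value T, delete the edges with Tc(e) < d. Reject T if some source is now at distance greater than T from t. Otherwise proceed as in Theorem 2(a), with ε = Θ(√(log κ/κ)). Every T ≥ OPT succeeds, so binary search finds a successful T ≤ OPT.

At most εκ sources are omitted. Route them along one shortest-path tree until they meet the tree of the kept sources. This adds at most T to the depth and at most εκd ≤ εκTc(e) to the load of e. The time is O(α + εκ)·T = O(√(κ log κ))·OPT. ∎

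## 6. The remaining lower bounds

### Equal supplies

**Hardness in Theorem 4.** Take λ² copies of a Two Paths instance, with capacity λ on thick edges and 1 on thin edges.

- Join each b_j to a_{j+1}, and the last b_j to t, by an edge of capacity λ.
- Join each b′_j to t by an edge of capacity 1.
- Make each a′_j a source, and join λ new sources to a₁ by edges of capacity 1.

All lengths are 1, and all supplies equal n = λ²p + λ + 1.

In a yes-instance, the new sources follow the thick paths and each a′_j follows the second path in its copy. The congestion is n, so OPT ≤ 2n.

In a no-instance, the new sources share one path R from a₁ to t. If R uses an edge of capacity 1, the congestion is at least λn. Otherwise R crosses every copy by a thick a–b path. The path from each a′_j must then meet R, so the last edge of R carries (λ + λ²)n. Again the congestion is at least λn.

The gap is λ/2 for CQF and λ for static congestion. In the static case the supplies can be scaled to 1. Since κ = λ² + λ, we have λ/2 > √κ/3. Taking λ = p^r for a large constant r also gives λ/2 > n^{1/2−ε}. ∎

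### Logarithmic bounds

We use harmonic capacities, as in [10], in a network that repeatedly reverses the order of its wires.

Let H be a directed Two Paths instance with all edges thick. Let Q ≥ p be a large perfect square and let κ ≥ Q. There are κ *wires*, and wire r has capacity u_r = ⌈Q/r⌉. Their total capacity U satisfies

max(κ, Q ln Q) ≤ U ≤ κ + 2Q ln Q.

The network is a sequence of *columns*. A column has one edge for each wire, with that wire's capacity, arranged in some order from left to right.

Consecutive columns differ by one swap of adjacent wires. For an unswapped wire, identify the head of its edge with the tail of its next edge. For the swapped pair, insert a copy of H with all capacities Q. One wire enters this copy at a and leaves at b, and the other enters at a′ and leaves at b′.

Begin with the order 1,…,κ and reverse it κ times. This gives κ + 1 *checkpoint* columns, whose orders are alternately increasing and decreasing. Source s_r is the start of wire r. All wires end at t, and all lengths are 1. The network has n = O(κ⁴) vertices.

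In a yes-instance, each source can follow its own wire, and these paths meet only at t.

**Lemma 10.** In a no-instance, consider a routing with congestion γ. Suppose that κ = Q, or that the lowest-numbered source with a positive amount sends more than γ. Then the total amount is at most 4Qγ.

*Proof.* Consider only the paths of sources with positive amounts. Two paths cannot exchange their left-to-right order. To do so they would have to run from a to b and from a′ to b′ in one copy of H. They would then meet, and coincide from that point on.

The number of used edges in a column is nonincreasing and lies between 1 and κ. So two consecutive checkpoints have the same number i of used edges. No paths merge between them. Hence the r-th used edge from the left carries the same load in both.

We claim that i ≤ Q. This is clear if κ = Q. Otherwise the leftmost used edge carries more than γ, so its capacity exceeds 1 and its wire number is less than Q. In the decreasing checkpoint, all the other used edges have still smaller wire numbers. This proves the claim.

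The r-th used edge has wire number at least r in the increasing checkpoint, and at least i + 1 − r in the decreasing one. Its load is therefore at most γu_{⌈i/2⌉} ≤ 4Qγ/i. Summing over r proves the lemma. ∎

**Proof of Theorem 2(b).** Take κ = ⌈Q ln Q/(10ε)⌉ and supplies nu_r. Since ε ≤ 1/20, we have κ ≤ U ≤ 2κ. For large Q we also have n ≤ Q⁵. In a yes-instance, OPT ≤ 2n.

In a no-instance, suppose a 1 − ε fraction is delivered in time τ. Keep the sources that send at least half their supply, and route their entire supplies. The congestion γ is at most 2τ, and the omitted supply is at most 2εnU.

The sources r ≤ √Q hold at least (n/2)Q ln Q in total. For large Q this exceeds 4εnκ ≥ 2εnU, so one of them is kept. The first kept source therefore sends at least n√Q. By Lemma 10, either γ ≥ n√Q or

4Qγ ≥ (1 − 2ε)nU ≥ nκ/2.

For large Q, both cases give

τ ≥ n ln Q/(160ε) ≥ 2n·ln n/(1600ε).

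An algorithm with time guarantee (ln n/(2000ε))·OPT would thus decide Two Paths. ∎

**Proof of Theorem 3(c).** Take κ = Q, so that ln Q = Θ(log n).

For Maximum Flow Over Time put T = 2n. A yes-instance has optimum at least nQ ln Q. In a no-instance, Lemmas 5 and 10 show that delivering this amount takes time at least (ln Q/8)·T.

For demand maximization, replace s_r by u_r sources of unit supply, joined to the start of wire r by edges of capacity 1. The NBA holds. The optimum is at least Q ln Q in a yes-instance, and at most 4Q in a no-instance by Lemma 10. ∎

Both static lower bounds also hold with vertex capacities. Subdivide each edge by a vertex of that edge's capacity, and give every original vertex capacity equal to the total supply.

## References

1. J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics* 3, 1981.
2. J. Chen, R. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram and A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *Journal of the ACM* 54(4), 2007.
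3. Á. Cseh, J. Matuschke and M. Skutella. Stable flows over time. *Algorithms* 6, 2013.
4. T. Fleiner. On stable matchings and flows. *Algorithms* 7, 2014.
5. S. Fortune, J. Hopcroft and J. Wyllie. The directed subgraph homeomorphism problem. *Theoretical Computer Science* 10, 1980.
6. M. Golin, H. Khodabande and B. Qin. Non-approximability and polylogarithmic approximations of the single-sink unsplittable and confluent dynamic flow problems. ISAAC 2017; arXiv:1709.10307.
7. V. Guruswami, S. Khanna, R. Rajaraman, B. Shepherd and M. Yannakakis. Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems. *Journal of Computer and System Sciences* 67, 2003.
8. R. Karp, F. T. Leighton, R. Rivest, C. Thompson, U. Vazirani and V. Vazirani. Global wire routing in two-dimensional arrays. *Algorithmica* 2, 1987.
9. L. Shapley and H. Scarf. On cores and indivisibility. *Journal of Mathematical Economics* 1, 1974.
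10. F. B. Shepherd and A. Vetta. The inapproximability of maximum single-sink unsplittable, priority and confluent flow problems. *Theory of Computing* 13(20), 2017; arXiv:1504.00627.
11. F. B. Shepherd, A. Vetta and G. Wilfong. Polylogarithmic approximations for the capacitated single-sink confluent flow problem. FOCS 2015.
12. M. Skutella. Approximating the single source unsplittable min-cost flow problem. *Mathematical Programming* 91, 2002.
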